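\documentclass[a4paper]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator*{\argmin}{argmin}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}

\begin{document}

\title{The Approximability of Stochastic Bilevel Pricing with Uncertain Follower's Objective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In a bilevel pricing problem, the leader sets prices for $m$ elements,
  and the follower then buys a cheapest feasible solution of a tractable
  combinatorial problem, such as a shortest path. We study the case where
  the follower's objective is uncertain and given by $K$ scenarios with
  arbitrary probabilities. Our model also covers Stackelberg pricing with
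  $K$ weighted followers. The best approximation ratio known so far was
  $\mathcal{O}(\min\{K\log m,\,m^2\})$. For every $K\ge\log m$, we determine
  the best ratio achievable in polynomial time up to a constant factor,
  assuming P\,$\ne$\,NP. It is $\Theta(K)$ for $K\le m$, it is
  $\Theta(m\log(2K/m))$ for $m\le K\le m^2$, and it is $\Theta(m\log m)$ for
  $K\ge m^2$. The main algorithm raises the prices in stages. For all $K$
  and $m$, it collects a $1/\mathcal{O}(K+\log m)$ fraction of the expected
  surplus, so that the losses caused by uncertainty and by the
  combinatorial structure add up instead of multiplying. The lower bounds
  hold for a shortest path follower. For the classical multi-commodity
  toll setting problem with $K$ commodities, we obtain the tight ratio
  $\Theta(K)$ whenever $\log m\le K\le m^{1-\varepsilon}$.

  Keywords: bilevel optimization, stochastic optimization, Stackelberg
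  pricing, approximation algorithms, complexity
\end{abstract}

\section{Introduction}

A firm that charges tolls on some roads of a network, or sets prices for
some products of a market, does not decide what its customers buy. It can
only anticipate that they will choose what is cheapest for them. This is a
typical \emph{bilevel} optimization problem: a \emph{leader} commits to a
decision, a \emph{follower} solves an optimization problem that depends on
it, and his answer determines her profit; see~\cite{CMS} for an
introduction. The leader rarely knows the follower's objective exactly,
which has led to a growing literature on bilevel optimization under
uncertainty~\cite{BLS}.

A basic question in this area is how much harder a bilevel problem becomes
through such uncertainty. Buchheim, Henke, and Irmai~\cite{BHI} answered it
for the bilevel continuous knapsack problem, where the leader has a single
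variable and the certain problem is easy. An explicit list of scenarios
keeps that problem tractable, whereas independent uniform distributions
make it \#P-hard. We ask the same question for \emph{bilevel pricing}, which
goes back to the toll setting model of Labb\'e, Marcotte, and
Savard~\cite{LMS} and is one of the most studied classes of bilevel
problems; see~\cite{GHRW} for recent references. Here the certain problem
is already NP-hard, so the effect of uncertainty has to be measured by the
approximation ratio that can be achieved.

We are given a finite set $E$ and a subset $T\subseteq E$ of $m$
\emph{priced} elements. Scenario $j\in[K]:=\{1,\dots,K\}$ occurs with
probability $\pi_j>0$ and has a cost vector $c^j\in\mathbb{Q}_{\ge0}^E$. The
leader chooses prices before the scenario is revealed and solves
\begin{equation}\tag{SP}\label{SP}
\begin{aligned}
  \max\quad & \sum_{j=1}^K \pi_j\,p(X_j)\\
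  \text{s.t.}\quad & p\in\mathbb{R}_{\ge0}^T\\
  & X_j\in\argmin_{X\in\F_j}\; c^j(X)+p(X)\qquad\text{for } j\in[K]\;,
\end{aligned}
\end{equation}
where $c^j(X):=\sum_{e\in X}c^j_e$ and $p(X):=\sum_{e\in X\cap T}p_e$. Each
feasible family $\F_j\subseteq 2^E$ contains a set disjoint from $T$, and
we assume that nonnegative linear objectives can be minimized over it in
polynomial time. If only the objective is uncertain, all $\F_j$ agree. The
main example is the \emph{shortest path follower}, whose feasible sets are
the simple $s$-$t$-paths of a directed multigraph. In this case, we call
the elements of $T$ \emph{toll arcs} and all others \emph{fixed arcs}. If
instead the costs agree and the families differ, then \eqref{SP} is the
Stackelberg pricing problem with $K$ weighted followers of~\cite{BHK}. This
includes \emph{multi-commodity toll setting}~\cite{LMS}, where follower $j$
routes a demand $\pi_j$ between his own terminals.

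For $K=1$ and a shortest path follower, Roch, Marcotte, and
Savard~\cite{RMS} gave a $(\frac12\log m+1)$-approximation, and Briest et
al.~\cite{BCKLN} proved hardness within $2-o(1)$. All logarithms in this
paper have base two. Briest, Hoefer, and Krysta~\cite{BHK} and Balcan,
Blum, and Mansour~\cite{BBM} showed that, for any follower, it suffices to
give the same price to all elements in order to obtain the ratio
$\mathcal{O}(\log m)$, and that this extends to
$\mathcal{O}(\log K+\log m)$ if all weights $\pi_j$ are equal.

Much less is known for arbitrary weights. Serving only the best scenario
gives the ratio $\mathcal{O}(K\log m)$. As reported in~\cite{BHK}, this was
conjectured in~\cite{RMS} to be essentially best possible. Briest, Hoefer,
and Krysta~\cite{BHK} showed that a uniform price also guarantees
$\mathcal{O}(m^2)$, which is better for very large $K$. Using~\cite{Briest},
they derived a lower bound of $m^\varepsilon$ for some $\varepsilon>0$,
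assuming that NP has no randomized subexponential time algorithms. Under the
Exponential Time Hypothesis, the results of Chalermsook, Laekhanukit, and
Nanongkai~\cite{CLN} on unit-demand pricing raise this bound to
$m^{1/2-\varepsilon}$. To our knowledge, these are the best published
bounds.

\subsection{Outline and Overview of Results}

We close these gaps. The answer is given by the function
\[
  \alpha(K,m):=\begin{cases}
    K & \text{for } K\le m\\
    m\log(2K/m) & \text{for } m\le K\le m^2\\
    m\log(2m) & \text{for } K\ge m^2\;.
  \end{cases}
\]
After some preliminaries in Section~\ref{sec:prelim}, we show in
Section~\ref{sec:hard} that it is NP-hard to approximate \eqref{SP} within
a small constant times $\alpha(K,m)$, already for a shortest path follower
(Theorem~\ref{thm:hard}). For multi-commodity toll setting, we prove
hardness within $(1-\varepsilon)K$ as long as $K\le m^{1-\varepsilon}$
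(Theorem~\ref{thm:multi}). All reductions start from 3SAT and do not use
the PCP theorem.

In Section~\ref{sec:alg}, we present a deterministic polynomial time
algorithm with ratio $\mathcal{O}(\alpha(K,m)+\log m)$ for every follower
(Theorems~\ref{thm:surplus} and~\ref{thm:ratio}). Hence $\alpha(K,m)$ is
the correct order of magnitude for all $K\ge\log m$. The ratio is always
$\mathcal{O}(K+\log m)$, so the conjectured bound $K\log m$ is beaten
whenever both parameters grow. A uniform price cannot achieve this. Our
algorithm instead sells few elements at a low price in some scenarios,
freezes these prices, and then sells many more elements at a higher price
in less likely scenarios.

Section~\ref{sec:conclusion} summarizes the results and states what they do
not cover.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Underlying Certain Problem}

Fix a scenario $j$. Its \emph{surplus} is
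\[
  W_j:=\min\{c^j(X)\mid X\in\F_j,\ X\cap T=\emptyset\}
       -\min\{c^j(X)\mid X\in\F_j\}\;.
\]
It can be computed in polynomial time, and the follower never pays more
than $W_j$ to the leader~\cite{LMS}. For $z>0$, let $d_j(z)$ be the number
of priced elements in the follower's solution when all of them have price
$z$. If this solution is not unique, we take the one returned by some fixed
algorithm. The following lemma is the core of the analysis of uniform
prices in~\cite{BBM,BHK}.

\begin{lemma}\label{lem:demand}
  The function $d_j$ is nonincreasing, with $d_j(z)\ge1$ for $z<W_j/m$ and
  $d_j(z)=0$ for $z>W_j$. Moreover, $\int_0^\infty d_j(z)\,dz=W_j$.
\end{lemma}

\begin{proof}
  The function $F(z):=\min_{X\in\F_j}c^j(X)+z|X\cap T|$ is concave and
  piecewise linear, and $d_j(z)$ is a supergradient of $F$ at $z$. For
  $z>W_j$, only solutions disjoint from $T$ are optimal, so that
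  $F(z)=F(0)+W_j$. For $z<W_j/m$, we have $F(z)\le F(0)+mz<F(0)+W_j$, so no
  such solution is optimal. All claims follow.
\end{proof}

We will apply the lemma through the inequality
\begin{equation}\label{eq:dyadic}
  \int_z^{2z}d_j(y)\,dy\le z\,d_j(z)\;.
\end{equation}

\subsection{Basic Definitions and Observations}

Multiplying all $\pi_j$ by a common factor does not affect approximation
ratios, so we may work with arbitrary positive weights. By the
\emph{revenue} of a price vector, we mean its objective value
in~\eqref{SP}.

Problem~\eqref{SP} is stated in the optimistic form, but the pessimistic
form behaves in the same way. Let $X$ be optimal for the follower under the
prices $p$, and let $X'$ be optimal under $(1-\eta)p$ for some
$\eta\in(0,1)$. Adding the two optimality conditions gives
$p(X')\ge p(X)$. Thus any tie-breaking rule costs the leader an arbitrarily
small fraction of her revenue.

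Finally, we will often use the following estimate. If
$0<v_1<v_2<\dots$ satisfy $v_{j+1}\ge\Lambda v_j$ for some $\Lambda\ge2$,
then every $q\ge0$ satisfies
\begin{equation}\label{eq:geo}
  \sum_{j\colon v_j\ge q}\frac q{v_j}\le\frac{\Lambda}{\Lambda-1}\le2\;.
\end{equation}

\section{Hardness Results}\label{sec:hard}

Throughout this section, $\Phi$ is a 3SAT formula with $n$ clauses. We use
two known ideas. Encoding literals by toll arcs and inconsistencies by
fixed shortcuts goes back to~\cite{RMS}; see also~\cite{BCKLN}. Combining
geometrically increasing budgets with geometrically decreasing weights is
standard in lower bounds for pricing~\cite{Briest,CLN}. We arrange these
ingredients so that a single violated constraint destroys the revenue in
almost all scenarios at once.

A \emph{label} is a pair $(i,k)\in[n]\times[3]$, representing the $k$-th
literal of clause $i$. Two labels \emph{clash} if they are different labels
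of the same clause or if their literals are complementary. A \emph{window}
has vertices $u_0,\dots,u_n$, one vertex for each label, and the $6n$ toll
arcs $u_{i-1}\to(i,k)$ and $(i,k)\to u_i$. We call $u_0$ its \emph{entry}
and $u_n$ its \emph{exit}. A \emph{traversal} is a path from the entry to
the exit; it selects one label from each clause.

The \emph{clash arcs} from a window $A$ to a window $B$ are fixed arcs of
cost zero, leading from each label vertex of $A$ to each clashing label
vertex of $B$. In all our networks, clash arcs are the only fixed arcs
incident to label vertices, and no window has both entering and leaving
clash arcs. All toll arcs have cost zero. A cost or price is called
\emph{prohibitive} if it exceeds, in every scenario, the cost of the
follower's cheapest toll-free path.

\begin{lemma}\label{lem:window}
  \begin{enumerate}
  \item[(a)] If $\Phi$ is satisfiable, the arcs of the windows can be
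    priced such that each window has a traversal of price zero, while every
    path between non-label vertices that uses a clash arc also uses an arc
    with a prohibitive price.
  \item[(b)] If $\Phi$ is unsatisfiable, then for any traversals of $A$ and
    $B$, there is a path from the entry of $A$ to the exit of $B$ that
    consists of an initial piece of the first traversal, a clash arc, and a
    final piece of the second traversal.
  \end{enumerate}
\end{lemma}

\begin{proof}
  For (a), fix a satisfying assignment and select one true literal from
  each clause. No two selected labels clash. In each window, give price
  zero to the arcs of this traversal and a prohibitive price to all others.
  The tail of a clash arc can only be entered by its toll arc, and the head
  can only be left by its toll arc. One of these two labels is not
  selected.

  For (b), we need a label of the first traversal that clashes with a label
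  of the second. If the two selections differ, they differ in some clause.
  If they agree, the selection contains complementary literals, since
  $\Phi$ is unsatisfiable.
\end{proof}

\subsection{Distributions with Finite Support}

We describe each scenario by listing its own fixed arcs. The graph contains
the fixed arcs of all scenarios, and each of them has a prohibitive cost in
all scenarios but its own. Thus only the follower's objective is uncertain.
Equivalently, each scenario can be read as a weighted follower who is
restricted to his own fixed arcs, so the lower bounds also hold in the
model of~\cite{BHK}.

\begin{lemma}\label{lem:few}
  Given $\Phi$ and integers $J\ge1$ and $\Lambda\ge2$, one can construct, in
  time polynomial in $n$, $J$, and $\log\Lambda$, an instance with $J$
  scenarios and $J+12n$ toll arcs whose optimal revenue is at least $J$ if
  $\Phi$ is satisfiable and at most $\Lambda/(\Lambda-1)$ otherwise.
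\end{lemma}

\begin{proof}
  Take two windows $A$ and $B$ and disjoint toll arcs $e_1,\dots,e_J$. Let
  $s$ be the entry of $A$ and $t$ the exit of $B$. Scenario $j$ has weight
  $1/v_j$, where $v_j:=\Lambda^j$. Its fixed arcs are an arc $s\to t$ of
  cost $v_j$, the clash arcs from $A$ to $B$, and arcs of cost zero from the
  exit of $A$ to the tail of $e_j$ and from the head of $e_j$ to the entry
  of $B$.

  If $\Phi$ is satisfiable, price the windows as in
  Lemma~\ref{lem:window}(a) and give $e_j$ the price $v_j$. In scenario $j$,
  the path through $e_j$ is optimal, so the revenue is $J$.

  If $\Phi$ is unsatisfiable, fix any prices and let $\tau$ be the smallest
  total price of a path through $A$, a clash arc, and $B$. By
  Lemma~\ref{lem:window}(b), no path through an arc $e_j$ is cheaper. So the
  follower pays at most $\tau$ in scenario $j$, and he pays nothing if
  $\tau>v_j$. Now apply~\eqref{eq:geo}.
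\end{proof}

This gives a gap of order $\min\{K,m\}$. The gap cannot be larger in this
construction, because the leader can always collect the whole surplus of
one scenario by charging for $A$. To gain a further logarithmic factor, we
have to make the windows themselves unprofitable. We therefore use a large
pool of windows, and let the follower depend on parts of the pool of many
different sizes.

\begin{lemma}\label{lem:many}
  Given $\Phi$ and integers $J\ge1$ and $r\ge2$, one can construct, in time
  polynomial in $n$, $J$, and $2^r$, an instance with at most $J4^r$
  scenarios and $J+12n2^r$ toll arcs whose optimal revenue is at least
  $J(r-1)$ if $\Phi$ is satisfiable and at most $22$ otherwise.
\end{lemma}

\begin{proof}
  For each $w\in\mathbb{F}_2^r$, take a pair of windows $A_w$, $B_w$. Add
  disjoint toll arcs $e_1,\dots,e_J$ and vertices $s$, $o$, and $t$. The
  scenarios are the tuples $(j,\ell,y,a)$ with
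  \[
    j\in[J],\qquad \ell\in\{2,\dots,r\},\qquad
    y\in\mathbb{F}_2^{r-\ell},\qquad a\in\mathbb{F}_2^\ell\setminus\{0\}\;.
  \]
  For given $\ell$, there are $N_\ell:=2^{r-\ell}(2^\ell-1)$ pairs $(y,a)$,
  so the number of scenarios is at most $Jr2^r\le J4^r$. Set
  \[
    v_j:=2^{rj},\qquad \delta_{j\ell}:=2^{3-\ell}v_j,\qquad
    Q^i_a:=\{(x,y)\mid x\in\mathbb{F}_2^\ell,\ a^\top x=i\}
    \quad\text{for } i\in\{0,1\}\;,
  \]
  where the notation $Q_a^i$ suppresses $\ell$ and $y$. Scenario
  $(j,\ell,y,a)$ has weight $1/(v_jN_\ell)$. Its fixed arcs are an arc
  $s\to t$ of cost $v_j$ and the arcs of the following two parts, which have
  cost zero unless stated otherwise.
  \begin{itemize}
  \item The \emph{first part} leads from $s$ to $o$ and connects the pairs
    $w\in Q_a^0$ in series, with $A_w$ followed by $B_w$. Each pair can be
    skipped by an arc of cost $\delta_{j\ell}$ from the entry of $A_w$ to
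    the exit of $B_w$.
  \item The \emph{second part} leads from $o$ to $t$. For each
    $w\in Q_a^1$, it has arcs from $o$ to the entry of $A_w$, from the exit
    of $A_w$ to the tail of $e_j$, from the head of $e_j$ to the entry of
    $B_w$, and from the exit of $B_w$ to $t$. It also has the clash arcs
    from $A_w$ to $B_{w'}$ for all $w,w'\in Q_a^1$.
  \end{itemize}

  If $\Phi$ is satisfiable, price the windows as in
  Lemma~\ref{lem:window}(a) and give $e_j$ the price $v_j$. The first part
  is then free, and the cheapest way through the second part uses $e_j$.
  Each of the $J(r-1)$ pairs $(j,\ell)$ thus contributes a revenue of one.

  Now let $\Phi$ be unsatisfiable and fix any prices. Let $q_w$ be the sum
  of the prices of cheapest traversals of $A_w$ and $B_w$. Call a scenario
  \emph{served} if the follower does not take the arc $s\to t$. In a served
  scenario, he uses a cheapest route in each part, and the total cost is at
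  most $v_j$. In particular,
  \begin{equation}\label{eq:served}
    \sum_{w\in Q_a^0}\min\{q_w,\delta_{j\ell}\}\le v_j\;.
  \end{equation}
  We bound the revenue from the two parts separately.

  In the first part, the follower pays at most $q_w$ for the pair $w$, and
  nothing if $q_w>\delta_{j\ell}$. For given $\ell$, at most a $2^{\ell-r}$
  fraction of all pairs $(y,a)$ satisfies $w\in Q_a^0$. Hence the revenue
  from the first parts is at most
  \[
    \sum_{w}\ \sum_{j,\ell\colon\delta_{j\ell}\ge q_w}
      \frac{2^{\ell-r}q_w}{v_j}
    =2^{3-r}\sum_w\ \sum_{j,\ell\colon\delta_{j\ell}\ge q_w}
      \frac{q_w}{\delta_{j\ell}}\le16\;.
  \]
  The last step uses~\eqref{eq:geo} and the fact that the numbers
  $\delta_{j\ell}=2^{rj+3-\ell}$ are pairwise distinct powers of two.

  For the second part, fix $\ell$ and $y$. Let $\tau_a$ be the price of a
  cheapest route through the second part that uses a clash arc. This number
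  does not depend on $j$. By Lemma~\ref{lem:window}(b), no route through
  $e_j$ is cheaper, so the follower pays exactly $\tau_a$ in the second part
  of a served scenario. The same lemma shows
  \[
    \tau_a\le M_a:=\min\{q_w\mid w\in Q_a^1\}\;.
  \]
  Let $a^*$ maximize $M_a$. Every $a\ne a^*$ is linearly independent of
  $a^*$, so $Q_a^0\cap Q_{a^*}^1$ has $2^{\ell-2}$ elements. Each such
  element $w$ satisfies $q_w\ge M_{a^*}\ge\tau_a$. If $(j,\ell,y,a)$ is
  served, then \eqref{eq:served} yields
  \[
    \min\{\tau_a,\delta_{j\ell}\}\le2^{2-\ell}v_j=\tfrac12\delta_{j\ell}\;,
    \qquad\text{and hence}\qquad \tau_a\le2^{2-\ell}v_j\;.
  \]
  By~\eqref{eq:geo}, the sum of $\tau_a/v_j$ over all $j$ with a served
  scenario is therefore at most $2^{3-\ell}$ for $a\ne a^*$. For $a=a^*$, it
  is at most $2$, since $\tau_a\le v_j$ in a served scenario. Averaging over
  $(y,a)$ and summing over $\ell$, the revenue from the second parts is at
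  most
  \[
    \sum_{\ell\ge2}\Big(2^{3-\ell}+\frac2{2^\ell-1}\Big)
    \le\sum_{\ell\ge2}12\cdot2^{-\ell}=6\;.\qedhere
  \]
\end{proof}

In the next two theorems, $K=K(m)$ is any polynomially bounded function
that can be computed in time polynomial in $m$. We can always reach exactly
$m$ toll arcs and $K(m)$ scenarios by adding isolated toll arcs and
splitting a scenario into copies.

\begin{theorem}\label{thm:hard}
  For a shortest path follower with $m$ toll arcs and $K$ scenarios, it is
  NP-hard to approximate \eqref{SP} within $\alpha(K,m)/400$. For every
  fixed $K\ge2$ and $\varepsilon>0$, it is NP-hard to approximate it within
  $K-\varepsilon$.
\end{theorem}

\begin{proof}
  The second claim follows from Lemma~\ref{lem:few} with $J=K$ and
  $\Lambda>K/\varepsilon$. For the first, set $m:=(24n)^2$, so that
  $12n\sqrt m=m/2$.

  If $K<16m$, apply Lemma~\ref{lem:few} with $J=\min\{K,m/2\}$ and
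  $\Lambda=2$. As $\alpha(K,m)\le\min\{K,5m\}$, the gap $J/2$ is at least
  $\alpha(K,m)/20$.

  If $K\ge16m$, apply Lemma~\ref{lem:many} with $J=m/2$ and
  $r=\lfloor\frac12\log\min\{K/m,m\}\rfloor\ge2$. Then $J4^r\le K$ and
  $J+12n2^r\le m$. Since $\alpha(K,m)\le m(2r+3)\le7m(r-1)$, the gap
  $J(r-1)/22$ is at least $\alpha(K,m)/308$.
\end{proof}

\subsection{Multi-Commodity Toll Setting}

The constructions above give each scenario its own arcs. This is not
possible in multi-commodity toll setting, where the followers differ only
in their terminals and demands. We therefore use one pair of windows per
commodity, arranged along a cycle.

\begin{theorem}\label{thm:multi}
  Let $\varepsilon>0$ be fixed and $K\le m^{1-\varepsilon}$. It is NP-hard to
  approximate multi-commodity toll setting with $m$ toll arcs and $K$
  commodities within $(1-\varepsilon)K$.
\end{theorem}

\begin{proof}
  Choose $m$ polynomial in $n$ with $m^\varepsilon\ge12n+1$. Fix an integer
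  $\Lambda>\max\{2,1/\varepsilon\}$ and set $v_j:=\Lambda^j$ and $M:=v_K+1$.
  Take windows $A_j$ and $B_j$ for $j\in[K]$, and identify the exit of $B_j$
  with the entry of $B_{j+1}$. Denote the exit of $B_K$ by $x_K$ and the
  exit of $A_j$ by $x_{j-1}$. For each $j\in[K]$, add
  \begin{itemize}
  \item a fixed arc of cost $M$ from $x_j$ to the entry of $A_j$;
  \item the \emph{links of level $j$}, namely the clash arcs from $A_j$ to
    $B_j$ and a toll arc $e_j$ from the entry of $A_j$ to the exit of $B_j$;
  \item new terminals $s_j$ and $t_j$, fixed arcs of cost zero from $s_j$ to
    the entry of $A_j$ and from $x_j$ to $t_j$, and a \emph{direct arc}
    $s_j\to t_j$ of cost $(K-j)M+v_j$.
  \end{itemize}
  Commodity $j$ has demand $1/v_j$. There are $K(12n+1)\le m$ toll arcs.

  Consider a simple $s_j$-$t_j$-path other than the direct arc. It moves
  along $A_j,A_{j-1},\dots$ until it takes a link of some level $i\le j$. It
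  then traverses $B_{i+1},\dots,B_K$ and $A_K,\dots,A_{j+1}$ to reach $x_j$.
  It cannot take a second link on the way, as it would then revisit the exit
  of some window $B_l$. Without tolls, the path costs $(K-j)M+(j-i)M$. Since
  $M>v_j$, only paths with $i=j$ can compete with the direct arc.

  If $\Phi$ is satisfiable, the prices of Lemma~\ref{lem:window}(a),
  together with the price $v_j$ on $e_j$, yield the revenue $K$.

  If $\Phi$ is unsatisfiable, fix any prices with positive revenue, and let
  $i$ be the first commodity that does not take its direct arc. Its path $P$
  has a total toll of at most $v_i$. For every $j>i$, the path $P$ traverses
  both $A_j$ and $B_j$. By Lemma~\ref{lem:window}(b), commodity $j$ can get
  from the entry of $A_j$ to the exit of $B_j$ using one clash arc and arcs
  of $P$. From there it can follow $P$ to $x_j$. This path costs $(K-j)M$
  plus a toll of at most $v_i$, and no path of commodity $j$ costs less than
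  $(K-j)M$ without tolls. So commodity $j$ pays at most $v_i$.
  By~\eqref{eq:geo}, the revenue is at most $\Lambda/(\Lambda-1)$, and the
  gap is at least $(1-1/\Lambda)K>(1-\varepsilon)K$.
\end{proof}

\section{Approximation Algorithm}\label{sec:alg}

A uniform price can lose the product of the two parameters. To see this,
take $K$ disjoint copies of the tight example of~\cite{BHK}. In scenario
$j$, which has weight $1/v_j$ with $v_j=(2m)^j$, the follower passes $m/K$
toll arcs of his own in series, and he can skip the $i$-th of them at cost
$v_j/i$. The optimal revenue is $\Omega(K\log(m/K))$, but no uniform price
earns more than $2$.

Our algorithm therefore serves different scenarios at different prices. The
difficulty is that an element sold cheaply in one scenario is also cheap in
all others. We will see that this does little harm in a scenario where the
follower wants to buy many more elements than have been priced so far.

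\subsection{Chains}

We discard all scenarios with $W_j=0$ and assume $\sum_j\pi_j=1$ and
$\pi_1\ge\dots\ge\pi_K$. For a nonempty interval $I$ of consecutive indices
in $[K]$, define
\[
  \nu(I):=\sum_{j\in I}\pi_j,\qquad \mu(I):=\min_{j\in I}\pi_j,\qquad
  \rho(I):=\frac{\nu(I)}{\mu(I)},\qquad D_I(z):=\sum_{j\in I}\pi_jd_j(z)\;.
\]
Let $\omega:=\min_j\pi_jW_j$, and let $Z$ be the set of all powers of two
in $[\omega/(8m^2),\max_jW_j]$, with negative exponents allowed. The size
of $Z$ is polynomial in the input size.

A \emph{candidate} is a pair $(I,z)$ with $z\in Z$ and
\[
  D_I(z)>0\qquad\text{and}\qquad D_I(z/4)\le16\,D_I(z)\;.
\]
Its \emph{value} is $zD_I(z)$. We write $(I,z)\prec(I',z')$ if
\[
  \max I<\min I',\qquad z\le z',\qquad\text{and}\qquad
  \frac{D_{I'}(z')}{\nu(I')}\ge68\,\frac{D_I(z)}{\mu(I)}\;.
\]
A \emph{chain} is a sequence of candidates in which consecutive members are
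related by $\prec$, and its value is the sum of their values. There are
$\mathcal{O}(K^2|Z|)$ candidates and $\prec$ is acyclic. A chain of maximum
value can thus be found in polynomial time as a longest path.

To turn a chain into prices, we first estimate how a set $S$ of cheap
elements changes the follower's demand.

\begin{lemma}\label{lem:frozen}
  Let $z>0$ and $S\subseteq T$. Assume $p_e\le z/2$ for $e\in S$ and
  $p_e=z/2$ for $e\in T\setminus S$. If $X$ is optimal in scenario $j$ under
  the prices $p$ and $k:=|X\cap(T\setminus S)|$, then
  \[
    d_j(z)-2|S|\le k\le d_j(z/4)+|S|\;.
  \]
\end{lemma}

\begin{proof}
  Let $Y$ be the follower's solution for a uniform price $y>0$, and write
  $d:=d_j(y)$. The optimality of $X$ and of $Y$ gives
  \[
    c^j(X)+k\tfrac z2\le c^j(Y)+d\tfrac z2
    \qquad\text{and}\qquad
    c^j(Y)+dy\le c^j(X)+(k+|S|)y\;.
  \]
  Adding these inequalities yields $(d-k)(y-\frac z2)\le|S|y$. Now set $y=z$
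  and $y=z/4$.
\end{proof}

\begin{lemma}\label{lem:prices}
  From a chain of value $V$, one can compute prices with a revenue of at
  least $V/4$ in polynomial time.
\end{lemma}

\begin{proof}
  Let $(I_1,z_1),\dots,(I_q,z_q)$ be the chain, and abbreviate
  $D_i:=D_{I_i}(z_i)$, $\nu_i:=\nu(I_i)$, and $\mu_i:=\mu(I_i)$. Start with
  $S_0:=\emptyset$. In step $i$, keep the prices on $S_{i-1}$ and set all
  other prices to $z_i/2$. For each $j\in I_i$, compute an optimal solution
  $X_j$ for the current prices. Then obtain $S_i$ from $S_{i-1}$ by adding
  all priced elements of these solutions. Output the prices of the last
  step.

  Since $z_1\le\dots\le z_q$, Lemma~\ref{lem:frozen} applies in each step.
  Moreover, later steps only raise prices outside $S_i$. Hence each $X_j$
  remains optimal, and its price does not change.

  We claim that $|S_{i-1}|\le D_i/(4\nu_i)$ for all $i$. This is clear for
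  $i=1$. Assume that it holds for $i$, and let
  $k_j:=|X_j\cap(T\setminus S_{i-1})|$ for $j\in I_i$. By
  Lemma~\ref{lem:frozen} and the definition of a candidate,
  \begin{equation}\label{eq:step}
    \tfrac12D_i\le D_i-2\nu_i|S_{i-1}|\le\sum_{j\in I_i}\pi_jk_j
    \le16D_i+\nu_i|S_{i-1}|\le\tfrac{65}4D_i\;.
  \end{equation}
  For $i<q$, the upper bound and $\mu_i\le\nu_i$ imply
  \[
    |S_i|\le|S_{i-1}|+\frac1{\mu_i}\sum_{j\in I_i}\pi_jk_j
    \le\frac{17D_i}{\mu_i}\le\frac{D_{i+1}}{4\nu_{i+1}}\;,
  \]
  which proves the claim. By the lower bound in~\eqref{eq:step}, the
  scenarios in $I_i$ contribute a revenue of at least $z_iD_i/4$.
\end{proof}

\subsection{Existence of Valuable Chains}

For a nonempty family $\I$ of disjoint intervals, we denote the expected
surplus of its scenarios by $U(\I):=\sum_{I\in\I}\sum_{j\in I}\pi_jW_j$. We
call $\I$ \emph{separated} if any two consecutive members $I'$ and $I''$,
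with $I'$ to the left, satisfy $\nu(I'')\le\mu(I')/1024$.

The next lemma is the heart of the analysis. One may picture the candidates
as cells of a table, with one row for each interval and about $\log m$
columns for the dyadic levels of the demand. A single cell is worth only a
small share of the surplus. However, each diagonal of the table essentially
forms a chain, and the number of diagonals is only the \emph{sum} of the
two dimensions.

\begin{lemma}\label{lem:diagonal}
  If $\I$ is separated, there is a chain of value at least
  $U(\I)/(8L(\I))$, where
  \[
    L(\I):=\log m+8|\I|+\sum_{I\in\I}\log\rho(I)\;.
  \]
\end{lemma}

\begin{proof}
  Let $I_1,\dots,I_G$ be the members of $\I$ from left to right. We write
  $\nu_g$, $\mu_g$, $\rho_g$, and $D_g$ for the quantities belonging to
  $I_g$, and consider only candidates of the form $(I_g,z)$.

  We first show that these candidates have a total value of at least
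  $U(\I)/2$. Set $u_g(z):=zD_g(z)$ for every power of two $z$. By
  Lemma~\ref{lem:demand} and~\eqref{eq:dyadic}, the sum of all $u_g(z)$ is
  finite and at least $U(\I)$. If $D_g(z/4)>16D_g(z)$, then
  $u_g(z)<u_g(z/4)/4$, so these terms make up at most a quarter of the sum.
  Terms with $z>\max_jW_j$ vanish. Terms with $z<\omega/(8m^2)$ add up to at
  most $2m\cdot\omega/(8m^2)\le U(\I)/4$, because $\sum_gD_g(z)\le m$. All
  remaining positive terms belong to candidates, which proves the claim.

  Next, we define the diagonals. Set $\lambda_1:=\nu_1$ and
  $\lambda_{g+1}:=256\,\lambda_g\nu_{g+1}/\mu_g$. As $\I$ is separated,
  \begin{equation}\label{eq:lambda}
    \lambda_{g+1}\le\frac{\lambda_g}4\;,\qquad
    \frac{\lambda_g}{\nu_g}=256^{g-1}\prod_{h<g}\rho_h\;,\qquad
    \frac{\lambda_{g'}}{\nu_{g'}}\ge256\,\frac{\lambda_g}{\mu_g}
    \quad\text{for } g<g'\;.
  \end{equation}
  The \emph{class} of a candidate $(I_g,z)$ is
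  $\lfloor\log(D_g(z)/\lambda_g)\rfloor$. From $\mu_g\le D_g(z)\le m\nu_g$
  and~\eqref{eq:lambda}, we get
  \[
    -8(G-1)-\sum_{h=1}^G\log\rho_h\;\le\;\log\frac{D_g(z)}{\lambda_g}
    \;\le\;\log m\;.
  \]
  So there are at most $L(\I)$ classes, and some class $\kappa$ has a total
  value of at least $U(\I)/(2L(\I))$. Its candidates satisfy
  $2^\kappa\lambda_g\le D_g(z)<2^{\kappa+1}\lambda_g$. We thin them out in
  two rounds.

  In the first round, we keep for each $g$ only the candidate with the
  largest $z$. The other candidates on $I_g$ have smaller powers of two as
  prices, and their demands are at most twice as large. Together they are
  worth at most twice the kept candidate. Hence at least a third of the
  value survives.

  In the second round, we scan the remaining candidates by increasing $g$
  and keep a candidate if its price is at least as large as all prices kept
  before. Let $(I_{g'},z')$ be discarded, and let $(I_g,z)$ be the last
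  candidate kept before it. Then $z'\le z/2$, and \eqref{eq:lambda} gives
  \[
    z'D_{g'}(z')\le\frac z2\cdot2^{\kappa+1}\lambda_{g'}
    \le4^{-(g'-g)}\,z\,2^\kappa\lambda_g\le4^{-(g'-g)}\,zD_g(z)\;.
  \]
  Summing over $g'>g$ shows that each kept candidate is charged with at most
  a third of its own value. Hence at least three quarters of the value
  survive this round.

  The kept candidates have nondecreasing prices and a total value of at
  least $U(\I)/(8L(\I))$. They form a chain, since \eqref{eq:lambda} implies
  for any two of them with $g<g'$ that
  \[
    \frac{D_{g'}(z')}{\nu_{g'}}\ge2^\kappa\frac{\lambda_{g'}}{\nu_{g'}}
    \ge256\cdot2^\kappa\frac{\lambda_g}{\mu_g}
    \ge128\,\frac{D_g(z)}{\mu_g}\;.\qedhere
  \]
\end{proof}

We now remove the separation assumption. We use that any collection of at
most $G$ nonnegative numbers $b_i$ with a sum of at most $K$ satisfies
\begin{equation}\label{eq:concave}
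  \sum_i\log(2+b_i)\le G\log(2+K/G)\;,
\end{equation}
which follows by padding with zeros and applying Jensen's inequality.

\begin{lemma}\label{lem:merge}
  Let $\I$ be a nonempty family of at most $G$ disjoint intervals. Then
  there is a chain of value at least $U(\I)/(8L)$, where
  \[
    L:=\log m+10G+G\log(2+K/G)+\sum_{I\in\I}\log\rho(I)\;.
  \]
\end{lemma}

\begin{proof}
  As long as there are consecutive members $I'$ and $I''$ with
  $\nu(I'')>\mu(I')/1024$, replace them by the smallest interval $I$
  containing both. This does not decrease $U(\I)$. Let $b$ be the number of
  scenarios strictly between $I'$ and $I''$. Each of them has a weight of at
  most $\mu(I')$, and we have $\mu(I')<1024\,\rho(I'')\mu(I'')$. Therefore
  \[
    \rho(I)\le\frac{(\rho(I')+b)\,\mu(I')}{\mu(I'')}+\rho(I'')
    \le1024\,(b+2)\,\rho(I')\rho(I'')\;.
  \]
  Since $|\I|$ drops by one, $L(\I)$ grows by at most $2+\log(b+2)$. There
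  are fewer than $G$ such steps, and their numbers $b$ add up to at most
  $K$. By~\eqref{eq:concave}, the final family satisfies $L(\I)\le L$. It is
  separated, so Lemma~\ref{lem:diagonal} applies.
\end{proof}

\subsection{Approximation Guarantees}

The complete algorithm computes a chain of maximum value $V$ and a price
$z\in Z$ maximizing $zD_{[K]}(z)$. If $V/4\ge zD_{[K]}(z)$, it returns the
prices of Lemma~\ref{lem:prices}, and otherwise it returns the uniform
price $z$. It is deterministic and runs in polynomial time. Note that the
families $\I$ appear only in the analysis.

\begin{theorem}\label{thm:surplus}
  For every instance of \eqref{SP}, the algorithm obtains a revenue of at
  least
  \[
    \frac1{32\,(12K+\log m)}\sum_{j=1}^K\pi_jW_j\;.
  \]
  In particular, its approximation ratio is $\mathcal{O}(K+\log m)$.
\end{theorem}

\begin{proof}
  Apply Lemma~\ref{lem:merge} to the family of all $K$ singletons. Then
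  $\rho(I)=1$ for all members and $L\le\log m+12K$. The claim follows from
  Lemma~\ref{lem:prices}.
\end{proof}

As a comparison with the surplus, this is tight up to a constant factor for
all $K$ and $m$, regardless of running time. A single priced element with
$W_j=2^j$ and $\pi_j$ proportional to $2^{-j}$ loses $\Omega(K)$
by~\eqref{eq:geo}, and the instances of~\cite{RMS} lose $\Omega(\log m)$.
For $K>m$, we obtain better ratios by comparing with the optimal revenue
instead.

\begin{theorem}\label{thm:ratio}
  The algorithm has approximation ratio $\mathcal{O}(\alpha(K,m)+\log m)$.
\end{theorem}

\begin{proof}
  By Theorem~\ref{thm:surplus}, we may assume $K\ge m$. Fix any prices $p^*$
  with revenue $R>0$, and let $r_j\le W_j$ be the follower's payment in
  scenario $j$. Sort the prices as $p_1^*\le\dots\le p_m^*$, and set
  $\beta_i:=p_1^*+\dots+p_i^*$ and $\beta_0:=0$. Let
  \[
    C_i:=\{j\in[K]\mid\beta_{i-1}<r_j\le\beta_i\}\qquad\text{for } i\in[m]\;.
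  \]
  These sets partition the scenarios with positive payment. In a scenario
  $j\in C_i$, the follower must buy an element with price at least $p_i^*$.
  Thus $2r_j\ge\beta_{i-1}+p_i^*$, and we have
  \begin{equation}\label{eq:scales}
    \beta_i/2\le r_j\le\beta_i\qquad\text{for all } j\in C_i\;.
  \end{equation}
  From now on, we consider only nonempty sets $C_i$. We prove two bounds,
  which together imply the theorem.

  \emph{The ratio is $\mathcal{O}(m\log(2K/m))$.} Let $\pi_i^*$ be the
  largest weight in $C_i$, and define the interval
  \[
    H_i:=\{j\in[K]\mid\pi_i^*/|C_i|\le\pi_j\le\pi_i^*\}\;.
  \]
  The scenarios in $C_i\setminus H_i$ have a total weight of at most
  $\pi_i^*$. By~\eqref{eq:scales}, they contribute at most twice as much to
  $R$ as a scenario of largest weight in $C_i$, which lies in $H_i$. Now
  unite intersecting intervals $H_i$ until a family $\I$ of at most $m$
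  disjoint intervals remains. Then $U(\I)\ge R/3$.

  Within a member $I\in\I$, the ratio of the largest to the smallest weight
  is at most the product of $|C_i|$ over all intervals $H_i$ that were
  united to form $I$. So $\rho(I)$ is at most $|I|$ times this product, and
  \eqref{eq:concave} yields
  \[
    \sum_{I\in\I}\log\rho(I)\le\sum_{I\in\I}\log|I|+\sum_i\log|C_i|
    \le2m\log(2+K/m)\;.
  \]
  Lemma~\ref{lem:merge} with $G=m$ now gives
  $L=\mathcal{O}(m\log(2K/m))$, and Lemma~\ref{lem:prices} gives a revenue of
  at least $R/(96L)$.

  \emph{The ratio is $\mathcal{O}(m\log(2m))$.} Let $Z_i$ be the set of
  powers of two in $[\beta_i/(8m),\beta_i]$. It has at most $\log m+4$
  elements, the smallest of which satisfies $z^-<\beta_i/(4m)$ and the
  largest $z^+>\beta_i/2$. We claim that
  \[
    \sum_{z\in Z_i}z\,d_j(z)\ge\beta_i/4\ge r_j/4
    \qquad\text{for all } j\in C_i\;.
  \]
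  This is clear if $d_j(z^+)\ge1$. Otherwise, Lemma~\ref{lem:demand},
  \eqref{eq:dyadic}, and \eqref{eq:scales} give
  $\beta_i/2\le W_j\le mz^-+\sum_{z\in Z_i}z\,d_j(z)$, which also implies the
  claim. Consequently, some $z\in\bigcup_iZ_i$ satisfies
  \[
    zD_{[K]}(z)\ge\frac R{4m(\log m+4)}\;.
  \]
  It remains to check that the maximum of $zD_{[K]}(z)$ over all powers of
  two is attained in $Z$. Prices above $\max_jW_j$ give zero, and prices
  below $\omega/(8m^2)$ give less than $\omega/(8m)$. On the other hand, by
  Lemma~\ref{lem:demand}, the power of two in $[W_1/(4m),W_1/(2m))$ gives at
  least $\pi_1W_1/(4m)\ge\omega/(4m)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined how uncertainty in the follower's objective affects the
approximability of bilevel pricing when the scenarios are given explicitly.
By Theorems~\ref{thm:hard} and~\ref{thm:ratio}, the best polynomial time
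ratio is $\Theta(\alpha(K,m))$ for all $K\ge\log m$, unless P\,$=$\,NP. The
same holds for Stackelberg pricing with weighted followers. Its
approximability in terms of $m$ alone is therefore $\Theta(m\log m)$. By
Theorems~\ref{thm:multi} and~\ref{thm:surplus}, the best ratio for
multi-commodity toll setting is $\Theta(K)$ for
$\log m\le K\le m^{1-\varepsilon}$. Explicit scenarios are thus harmless for
the knapsack problem of~\cite{BHI}, whereas in pricing the ratio grows
linearly with their number until it reaches $m$.

Our bounds do not match in two cases. For $K=o(\log m)$, we prove no lower
bound corresponding to the additive term $\log m$. For multi-commodity toll
setting with $K>m^{1-o(1)}$, we do not know whether the full lower bound
$\alpha(K,m)$ carries over.

Like the hardness results of~\cite{BHI}, our lower bounds rely on large
numbers, and this is unavoidable. Applying Lemmas~\ref{lem:prices}
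and~\ref{lem:diagonal} to the single interval $[K]$ shows that the same
algorithm has ratio $\mathcal{O}(\log(2m/\min_j\pi_j))$, which is
logarithmic as long as no probability is superpolynomially small.

Finally, no guarantee in terms of $m$ is possible for the optimal revenue
under the componentwise uniform distributions considered in~\cite{BHI}.
Given a digraph with distinct vertices $s,u,v,t$, it is NP-complete to
decide whether there are vertex-disjoint paths from $s$ to $u$ and from $v$
to $t$~\cite{FHW}. Give each arc an independent cost that is uniform on
$\{0,2\}$, and add a fixed arc $s\to t$ of cost one and a single toll arc
$u\to v$ of cost zero. If the two paths exist, then with positive
probability exactly their arcs are free, and the follower pays a toll of
$\frac12$. Otherwise, no simple $s$-$t$-path contains the toll arc. Deciding
whether the optimal revenue is positive is thus NP-hard already for $m=1$.
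It would be interesting to identify followers, such as those optimizing
over a matroid, for which independent distributions allow better guarantees
than arbitrary ones.

\end{document}
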